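\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bC}{\mathbb C}
\newcommand{\gH}{\mathfrak H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\lI}{\mathcal L^2_\Delta(\mathcal I)}
\newcommand{\tma}{\mathcal T_{\max}}
\newcommand{\tmi}{\mathcal T_{\min}}
\newcommand{\Tma}{T_{\max}}
\newcommand{\Tmi}{T_{\min}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
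\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Decomposing boundary relations]
{A short proof of the theorem on decomposing boundary relations for general
canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mogilevskii proved that the boundary values of a canonical system
$Jy'-B(t)y=\D(t)f$ with a regular endpoint form a boundary relation for the
maximal relation, and that the dimensions of the two boundary spaces are the
formal deficiency indices. The system need not be definite, and the indices
need not be equal. We derive this theorem in full from one lemma on the
initial value problem, proved with an explicit test function. The same lemma
gives the description of the minimal relation on an arbitrary interval.
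Neither von Neumann formulas nor the structure theory of boundary relations
are used, and the null manifold needs no separate treatment. We also recover
the description of separated boundary conditions for definite systems.
\end{abstract}

\maketitle

\section{Introduction}
Let $\bH$ be a complex Hilbert space of finite dimension $n$, and let $J$ be
an operator in $\bH$ with $J^*=J^{-1}=-J$. We consider the canonical system
\begin{equation}\label{sys}
Jy'(t)-B(t)y(t)=\D(t)f(t),\qquad t\in\cI,
\end{equation}
on an interval $\cI$ with endpoints $-\infty\le a<b\le\infty$. The
coefficients $B(t)=B^*(t)$ and $\D(t)\ge0$ are integrable on compact
subintervals of $\cI$. An endpoint is \emph{regular} if it belongs to $\cI$.
The solutions of $Jy'-By=0$ with $\D y=0$ a.e.\ form the \emph{null manifold}
$\cN$, and the system is \emph{definite} if $\cN=\{0\}$.

The system generates a minimal relation $\Tmi$ and a maximal relation $\Tma$
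in the Hilbert space $L^2_\D(\cI)$. The equality $\Tmi^*=\Tma$ is due to
Orcutt \cite{Orc} for definite systems. With $\Tmi$ defined as a closure, it
was proved without definiteness by Kac for $n=2$ (see the account in
\cite{LM}) and by Lesch and Malamud \cite{LM} for all $n$. Ghatasheh and
Weikard \cite{GW} allow the coefficients to be measures.

If $\cN\ne\{0\}$, an element of $\Tma$ has many absolutely continuous
representatives, so its boundary values are multivalued. Boundary triplets
\cite{GG} then have to be replaced by the boundary relations of Derkach,
Hassi, Malamud and de Snoo \cite{DHMS06}. Mogilevskii \cite{Mog} extended this
notion to unequal deficiency indices. His main theorem
\cite[Theorem 5.3]{Mog} concerns a system with a regular endpoint $a$. It
states that explicit combinations $\G_0'y$, $\G_1'y$ of $y(a)$ and of the
singular boundary value of $y$ at $b$ define a boundary relation
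\[
\G:(L^2_\D(\cI))^2\to\cH_0\oplus\cH_1
\quad\text{for }\Tma=\Tmi^*,\qquad \dim\cH_0=N_+,\quad \dim\cH_1=N_-.
\]
Here $N_\pm$ are the formal deficiency indices, and $\Tmi$ is defined by the
vanishing of the boundary forms. Later work such as \cite{Mog16} builds on
this paper, and we know of no other proof of the theorem.

The proof in \cite{Mog} has three parts. First, $\Tmi$ and its adjoint are
identified through nine auxiliary statements (4.3--4.11 there), in which
representatives are chosen on subintervals and then matched. Second, von
Neumann formulas are lifted to the level of functions, with corrections for
$\cN$, in order to count dimensions (4.16--4.19). Third, a structure theorem
for boundary relations converts this count into the maximality of $\G$
(3.3 and 3.5--3.7).

In the present paper maximality is proved first. The point is that a candidate
element of $\G$ comes with a proposed value $h$ at $a$. Hence there is no
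representative to choose: it has to be the solution $z$ with $z(a)=h$. Testing
against the difference between $z$ and the candidate shows that this solution
works (Lemma \ref{key}). Maximality follows at once. Read as an orthogonal
decomposition, it then yields the dimensions (Proposition \ref{core}). Thus
the first part of the original proof is replaced by one lemma and a cut of the
interval, and the other two parts are not needed.

The main theorem is Theorem \ref{main} below. We also prove in full the
theorem on the minimal relation \cite[Theorem 4.12]{Mog}, including the case
of two singular endpoints, and the application to separated boundary
conditions \cite[Theorem 5.12]{Mog}. These are Theorems \ref{minmax} and
\ref{sep}. All three statements are Mogilevskii's, and our contribution is the
proof. It uses only linear algebra, elementary Hilbert space theory and the
solvability of linear initial value problems.

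\section{Preliminaries}
\subsection{Linear relations and boundary relations}
Inner products are linear in the first argument. A linear relation $T$ in a
Hilbert space $\gH$ is a linear manifold in $\gH^2$. Its adjoint $T^*$
consists of all $\{u,g\}$ such that $(f,u)=(y,g)$ for every $\{y,f\}\in T$. It
is closed, and $T^{**}=\overline T$. The relation $T$ is symmetric if
$T\subset T^*$. A number $\lambda$ is a point of regular type of $T$ if
$\|y\|\le C\|f-\lambda y\|$ on $T$ for some $C$. For a relation $\G$ between
two spaces, $\mul\G$ is the set of all $h$ with $\{0,h\}\in\G$.

Let $\cH_0=\cH_2\oplus\cH_1$ be a Hilbert space and let $P_2$ be the
orthogonal projection onto $\cH_2$. For $h=\{h_0,h_1\}$ and $x=\{x_0,x_1\}$ in
$\cH_0\oplus\cH_1$ put
\[
\Omega(h,x)=(h_1,x_0)-(h_0,x_1)+i(P_2h_0,P_2x_0).
\]

\begin{definition}[\cite{DHMS06,Mog}]\label{defbr}
Let $A$ be a closed symmetric relation in $\gH$. A linear relation
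$\G:\gH^2\to\cH_0\oplus\cH_1$ is a \emph{boundary relation} for $A^*$ if
$\dom\G$ is dense in $A^*$ and an element $\{\{u,g\},x\}$ belongs to $\G$ if
and only if
\begin{equation}\label{green}
(f,u)-(y,g)=\Omega(h,x)\quad\text{for all }\{\{y,f\},h\}\in\G.
\end{equation}
\end{definition}

Here ``only if'' is Green's identity and ``if'' is the maximality condition. A
surjective linear map $A^*\to\cH_0\oplus\cH_1$ that satisfies Green's identity
is called a \emph{boundary triplet}.

\subsection{Function spaces and the Lagrange identity}
We write $\cI=\langle a,b\rangle$, where an angle bracket indicates that the
endpoint may or may not be included. Let $\lI$ be the space of Borel functions
$f:\cI\to\bH$ with $\int_\cI(\D f,f)\,dt<\infty$, with the semi-definite
product $(f,g)_\D=\int_\cI(\D f,g)\,dt$. From now on $\gH=L^2_\D(\cI)$ is the
associated Hilbert space and $\pi:\lI\to\gH$ is the quotient map. Thus
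$\pi f=0$ means that $\D f=0$ a.e.

Solutions are understood to be absolutely continuous on compact subintervals
of $\cI$. Since
\begin{equation}\label{cs}
|\D f|\le\|\D\|^{1/2}(\D f,f)^{1/2},
\end{equation}
the function $\D f$ is locally integrable for $f\in\lI$. Therefore
\eqref{sys} has exactly one solution with a given value at a given point of
$\cI$. If $Jy'-By=\D f$ and $Jz'-Bz=\D g$, then differentiation of $(Jy,z)$
gives, for $[\alpha,\beta]\subset\cI$,
\begin{equation}\label{lagloc}
\int_\alpha^\beta\bigl((\D f,z)-(\D y,g)\bigr)\,dt
=(Jy(\beta),z(\beta))-(Jy(\alpha),z(\alpha)).
\end{equation}

Let $\tma$ consist of the pairs $\{y,f\}\in(\lI)^2$ in which $y$ solves
\eqref{sys}, and let $\cD=\dom\tma$. By \eqref{lagloc} the skew-Hermitian
forms $[y,z]_e=\lim_{t\to e}(Jy(t),z(t))$, $e\in\{a,b\}$, are defined on
$\cD$, and
\begin{equation}\label{lag}
(f,z)_\D-(y,g)_\D=[y,z]_b-[y,z]_a,\qquad\{y,f\},\{z,g\}\in\tma.
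\end{equation}
Finally, let $\cN_\lambda=\{y:\{y,\lambda y\}\in\tma\}$. The \emph{formal
deficiency indices} \cite{KR} are $N_\pm=\dim\cN_{\pm i}$.

\section{Canonical systems}
\subsection{Weak solutions of the initial value problem}
The following lemma contains the analytic part of the argument.

\begin{lemma}\label{key}
Let $a$ be regular, let $u,g\in\lI$ and let $h\in\bH$. Suppose that
\begin{equation}\label{weak}
(f,u)_\D-(y,g)_\D=-(Jy(a),h)
\end{equation}
for all $\{y,f\}\in\tma$ such that $y$ vanishes near $b$. Let $z$ be the
solution of
\[
Jz'-Bz=\D g,\qquad z(a)=h.
\]
Then $\D z=\D u$ a.e., so that $\{z,g\}\in\tma$ and $\pi z=\pi u$.

The same holds with the roles of $a$ and $b$ exchanged and with $+(Jy(b),h)$
on the right of \eqref{weak}.
\end{lemma}

\begin{proof}
Fix $\beta\in(a,b)$. Put $f=u-z$ on $[a,\beta]$ and $f=0$ to the right of
$\beta$. Since $z$ is continuous, $f\in\lI$. Let $y$ solve \eqref{sys} with
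$y(\beta)=0$. Then $y$ vanishes to the right of $\beta$, so $\{y,f\}\in\tma$
and \eqref{weak} applies. On the other hand, \eqref{lagloc} gives
\[
\int_a^\beta(\D f,z)\,dt-(y,g)_\D=-(Jy(a),h).
\]
Subtracting this from \eqref{weak}, we get
$\int_a^\beta(\D(u-z),u-z)\,dt=0$. As $\beta$ is arbitrary, $\D z=\D u$ a.e.
The last assertion follows by the substitution $t\mapsto-t$, which replaces
$J$ by $-J$.
\end{proof}

\subsection{Minimal and maximal relations}
In this subsection both endpoints may be singular. Put
\[
\tmi=\{\{y,f\}\in\tma:\ [y,z]_a=[y,z]_b=0\text{ for all }z\in\cD\}.
\]
For a regular endpoint $e$ let $\cT_e=\{\{y,f\}\in\tmi:y(e)=0\}$. Let
$\cT_0\subset\tmi$ consist of the pairs in $\tma$ for which $y$ vanishes at
each regular endpoint and near each singular one. The images of these
relations under $\pi\oplus\pi$ are denoted by $\Tma$, $\Tmi$, $T_e$ and $T_0$.

\begin{theorem}\label{minmax}
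The relation $\Tmi$ is closed and symmetric, and
\[
\overline{T_0}=\Tmi,\qquad\Tmi^*=\Tma.
\]
If an endpoint $e$ is regular, then $\Tmi=T_e$. If both endpoints are regular,
then $\Tmi=T_0$ and every $\lambda\in\bC$ is a point of regular type of
$\Tmi$.
\end{theorem}

\begin{proof}
Since $\Tmi\subset\Tma$, the first sentence follows by taking adjoints in
\begin{equation}\label{two}
T_0^*=\Tma,\qquad\Tma^*=\Tmi.
\end{equation}
In both equalities the inclusion $\supset$ holds by \eqref{lag}. We prove the
two opposite inclusions together.

Fix $c\in(a,b)$ and let $\cS$ be the product of the relations $\tma$ for the
intervals $\langle a,c]$ and $[c,b\rangle$. We regard its elements as pairs
$\{y,f\}$ on $\cI$ in which $y$ may jump at $c$. The pairs with no jump form
$\tma$. Let $\{\pi u,\pi g\}$ belong to $T_0^*$ (first case) or to $\Tma^*$
(second case). In the first case let $\cS'$ consist of the pairs in $\cS$ for
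which $y$ vanishes near $a$ and near $b$. In the second case let $\cS'=\cS$.

In both cases the linear functional $(f,u)_\D-(y,g)_\D$ on $\cS'$ vanishes
when the jump does, so it is a linear function of the jump. Hence there is
$h\in\bH$ with
\begin{equation}\label{jump}
(f,u)_\D-(y,g)_\D=(Jy(c-),h)-(Jy(c+),h),\qquad\{y,f\}\in\cS'.
\end{equation}
Let $z$ solve $Jz'-Bz=\D g$ on $\cI$ with $z(c)=h$. For pairs that vanish on
one side of $c$, \eqref{jump} gives the hypothesis of Lemma \ref{key} on the
other side. Hence $\{z,g\}\in\tma$ and $\pi z=\pi u$, which settles the first
case.

In the second case take any $\{y,f\}\in\tma$ and replace it by zero to the
left of $c$. By the Lagrange identity on $[c,b\rangle$, the left side of
\eqref{jump} equals $[y,z]_b-(Jy(c),h)$. Therefore $[y,z]_b=0$. Cutting off
the other half gives $[y,z]_a=0$. Thus $\{z,g\}\in\tmi$, and \eqref{two} is
proved.

Next let $a$ be regular and let $\{\pi u,\pi g\}\in\Tmi=\Tma^*$. Lemma
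\ref{key} with $h=0$ gives a representative $\{z,g\}\in\tma$ with $z(a)=0$,
and \eqref{lag} shows that $[y,z]_b=0$ for all $y\in\cD$. Hence $\Tmi=T_a$.
The endpoint $b$ is treated in the same way.

If both endpoints are regular, then $\cD$ contains all solutions of
$Jy'-By=0$, so $y(b)$ takes every value in $\bH$. The representative just
found therefore has $z(b)=0$ as well, and $\Tmi=T_0$. For $\{y,f\}\in\cT_0$ we
have
\[
Jy'-(B+\lambda\D)y=\D(f-\lambda y),\qquad y(a)=0.
\]
Variation of constants and \eqref{cs} give
$\max|y|\le C_\lambda\|f-\lambda y\|_\D$. Since $\D$ is integrable,
$\|y\|_\D\le C\max|y|$, and the last assertion follows.
\end{proof}

\begin{remark}
Comparing a weak solution with a classical one through the Lagrange identity
is an old method \cite[\S17]{Nai}. The shortest earlier proof of $T_0^*=\Tma$
for general systems that we know is in \cite[Section 3]{GW}. Like those in
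\cite{LM,Mog}, it tests against solutions that vanish at both ends of a
segment. This constrains $f$, so one needs a description of the range of the
minimal relation on the segment, and $z$ is then found on each segment only
after adding a homogeneous solution. In Lemma \ref{key} there is no constraint
on $f$ in $[a,\beta]$, and $z$ is given on all of $\cI$ from the start. The
closest earlier statement is \cite[Lemma 4.7]{Mog}, which corresponds to $h=0$
and is deduced there from such a description of ranges. Cutting the interval
at an interior point \cite{Gla} and factoring a functional through a map of
finite rank (cf.\ \cite{Wei}) are standard devices.
\end{remark}

\section{Boundary relations and boundary conditions}
\subsection{The boundary form at $b$}
In the rest of the paper $a$ is regular. Put $\nu_\pm=\dim\ker(iJ\mp I)$.
After a unitary change of coordinates, $\bH=H\oplus\hat H\oplus H$ and $J$ is
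the first of the matrices
\begin{equation}\label{J}
J=\begin{pmatrix}0&0&-I\\0&i\delta I&0\\I&0&0\end{pmatrix},\qquad
J_b=\begin{pmatrix}0&0&-I\\0&i\delta_bI&0\\I&0&0\end{pmatrix}.
\end{equation}
Here $\delta=\pm1$ and $\delta\dim\hat H=\nu_--\nu_+$. The second matrix, with
$\delta_b=\pm1$, acts in a space $\bH_b=\cH_b\oplus\hat\cH_b\oplus\cH_b$
supplied by the next lemma. If a middle space is trivial, we take its sign to
be $+1$.

\begin{lemma}\label{form}
The Hermitian form $-i[\cdot,\cdot]_b$ on $\cD$ has finite positive and
negative indices of inertia $\nu_{b+}$ and $\nu_{b-}$. There exist a
finite-dimensional space $\bH_b$, an operator $J_b$ as in \eqref{J} and a
surjective linear map $\G_b:\cD\to\bH_b$ such that
\begin{equation}\label{Gb}
[y,z]_b=(J_b\G_by,\G_bz),\qquad y,z\in\cD.
\end{equation}
For every such map, $\ker\G_b$ is the kernel of the form, and
\begin{equation}\label{inert}
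\dim\ker(-iJ_b\mp I)=\nu_{b\pm},\qquad
\delta_b\dim\hat\cH_b=\nu_{b+}-\nu_{b-}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $n+1$ functionals $[\cdot,z_k]_b$ are linearly independent. Then
there are $y_1,\dots,y_{n+1}\in\cD$ for which $([y_j,z_k]_b)$ is the identity
matrix. This is impossible, because that matrix is the limit of the matrices
$\bigl((Jy_j(t),z_k(t))\bigr)$, which have rank at most $n$. Hence the
quotient of $\cD$ by the kernel of the form has dimension at most $n$.

Choose $\bH_b$ and $J_b$ so that \eqref{inert} holds. By Sylvester's law of
inertia, the quotient with the form $-i[\cdot,\cdot]_b$ is isomorphic to
$\bH_b$ with the form $(-iJ_b\,\cdot,\cdot)$. This gives $\G_b$. Conversely,
since $J_b$ is invertible, every surjective map satisfying \eqref{Gb} has the
stated kernel and induces such an isomorphism.
\end{proof}

\subsection{Decomposing boundary relations}
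Fix any map $\G_b$ as in Lemma \ref{form}, and put
\[
\bK=\bH\oplus\bH_b,\qquad\gamma y=\{y(a),\G_by\},\qquad
\Sigma=(iJ)\oplus(-iJ_b).
\]
Then $\Sigma=\Sigma^*=\Sigma^{-1}$, and the eigenspaces
$\bK_\pm=\ker(\Sigma\mp I)$ have dimensions $\nu_\pm+\nu_{b\pm}$. The Lagrange
identity becomes
\begin{equation}\label{lagS}
(f,z)_\D-(y,g)_\D=i(\Sigma\gamma y,\gamma z),\qquad\{y,f\},\{z,g\}\in\tma.
\end{equation}
We first prove the main theorem in these coordinates.

\begin{proposition}\label{core}
Let $G=\{\{\pi y,\pi f,\gamma y\}:\{y,f\}\in\tma\}\subset\gH^2\oplus\bK$.
Then:

{\rm1)} a triple $\{\pi u,\pi g,k\}$ belongs to $G$ if and only if
\begin{equation}\label{test}
(f,u)_\D-(y,g)_\D=i(\Sigma\gamma y,k)\quad\text{for all }\{y,f\}\in\tma;
\end{equation}

{\rm2)} the map $y\mapsto(I\pm\Sigma)\gamma y$ is a bijection of $\cN_{\pm i}$
onto $\bK_\pm$. In particular,
\begin{equation}\label{index}
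N_+=\nu_++\nu_{b+},\qquad N_-=\nu_-+\nu_{b-}.
\end{equation}
\end{proposition}

\begin{proof}
1) Necessity is \eqref{lagS}. Conversely, let \eqref{test} hold with
$k=\{h,q\}$. Its right side is $(J_b\G_by,q)-(Jy(a),h)$, and $\G_by=0$ if $y$
vanishes near $b$. So Lemma \ref{key} gives $\{z,g\}\in\tma$ with
$\pi z=\pi u$ and $z(a)=h$. Subtracting \eqref{lagS} from \eqref{test}, we get
$(J_b\G_by,q-\G_bz)=0$ for all $y\in\cD$. As $\G_b$ is surjective, $q=\G_bz$.
Thus $k=\gamma z$, and the triple belongs to $G$.

2) Define a unitary operator $\cJ$ in $\gH^2\oplus\bK$ by
$\cJ\{u,g,k\}=\{ig,-iu,\Sigma k\}$. It satisfies $\cJ^2=I$. Multiplying
\eqref{test} by $i$, we see that 1) says $G=(\cJ G)^\perp$. Hence $G$ and
$\cJ G$ are closed, and
\[
\gH^2\oplus\bK=G\oplus\cJ G.
\]
The operator $I\pm\cJ$ is injective on $G$, because $G\perp\cJ G$. It maps $G$
onto $\ran(I\pm\cJ)$, because $(I\pm\cJ)\cJ=\pm(I\pm\cJ)$. This range contains
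$\{0,0,k\}$ for every $k\in\bK_\pm$. So for each such $k$ there is exactly one
$\{\pi y,\pi f,\gamma y\}\in G$ with
\[
\{\pi y\pm i\pi f,\ \pi f\mp i\pi y,\ (I\pm\Sigma)\gamma y\}=\{0,0,k\}.
\]
The first two components vanish exactly for the triples
$\{\pi y,\pm i\pi y,\gamma y\}$ with $y\in\cN_{\pm i}$. Such a triple
determines $y$, since it contains $y(a)$. This proves 2).
\end{proof}

It remains to pass to the coordinates of \cite{Mog}. As there, assume that
\begin{equation}\label{ineq}
d:=(\nu_{b+}-\nu_{b-})-(\nu_--\nu_+)\ge0.
\end{equation}
(Replacing $J,B$ by $-J,-B$ changes the sign of $d$.) Write $k\in\bK$ as
$k=\{p,q\}$ with $p=\{p_0,\hat p,p_1\}\in\bH$ and
$q=\{q_0,\hat q,q_1\}\in\bH_b$. We regroup $\{\hat p,\hat q\}$ as
$\{r,s,v\}\in\cH_2\oplus E\oplus E$ in the following way.
\begin{enumerate}
\item[(i)] If $\nu_-\ge\nu_+$, put $E=\hat H$, identify $\hat\cH_b$ with
$\cH_2\oplus E$, and let $\{r,s\}=\hat q$, $v=\hat p$.
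\item[(ii)] If $\nu_-<\nu_+$ and $\nu_{b+}\ge\nu_{b-}$, put $E=\{0\}$,
$\cH_2=\hat H\oplus\hat\cH_b$ and $r=\{\hat p,\hat q\}$.
\item[(iii)] If $\nu_{b+}<\nu_{b-}$, put $E=\hat\cH_b$, identify $\hat H$ with
$\cH_2\oplus E$, and let $\{r,s\}=\hat p$, $v=\hat q$.
\end{enumerate}
By \eqref{ineq} these unitary identifications are possible, and
$(\delta,\delta_b)$ equals $(1,1)$, $(-1,1)$ and $(-1,-1)$ respectively. In
all three cases
\begin{equation}\label{mid}
\dim\cH_2=d,\qquad\delta_b|\hat q|^2-\delta|\hat p|^2=|r|^2+|s|^2-|v|^2.
\end{equation}
Put $\cH_1=H\oplus E\oplus\cH_b$ and $\cH_0=\cH_2\oplus\cH_1$. Define a linear
bijection $W=\{W_0,W_1\}:\bK\to\cH_0\oplus\cH_1$ by
\[
W_0k=\{r,\ p_0,\ \tfrac i{\sqrt2}(v-s),\ q_0\},\qquad
W_1k=\{p_1,\ \tfrac1{\sqrt2}(v+s),\ -q_1\}.
\]
The maps $\G_j'=W_j\gamma$, $j\in\{0,1\}$, are exactly those defined case by
case in \cite[Section 5.2]{Mog}.

\begin{theorem}\label{main}
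Let $a$ be a regular endpoint of the system \eqref{sys} and let \eqref{ineq}
hold. Then
\[
\G=\bigl\{\{\{\pi y,\pi f\},\{\G_0'y,\G_1'y\}\}:\{y,f\}\in\tma\bigr\}
\]
is a boundary relation for $\Tma=\Tmi^*$, and
\[
\dim\cH_0=N_+,\qquad\dim\cH_1=N_-.
\]
Moreover, $\ker\G=\Tmi$ and $\mul\G=\{\{\G_0'y,\G_1'y\}:y\in\cN\}$.
\end{theorem}

\begin{proof}
By Theorem \ref{minmax}, $\Tmi$ is closed and symmetric and
$\dom\G=\Tma=\Tmi^*$. From \eqref{J} and \eqref{mid} we obtain
\begin{align*}
(\Sigma k,k)&=2\im(p_1,p_0)-2\im(q_1,q_0)+|r|^2+|s|^2-|v|^2\\
&=2\im(W_1k,W_0k)+|P_2W_0k|^2=-i\,\Omega(Wk,Wk).
\end{align*}
By polarization, $\Omega(Wk,Wk')=i(\Sigma k,k')$ for all $k,k'\in\bK$. Since
$W$ is bijective, the equivalence required in Definition \ref{defbr} is
Proposition \ref{core}, 1).

By \eqref{index}, the dimensions of $\cH_0$ and $\cH_1$ have sum
$\dim\bK=N_++N_-$ and difference $d=N_+-N_-$. So they equal $N_+$ and $N_-$.
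Next, for $\{y,f\}\in\tma$ the equality $\gamma y=0$ means that
$\{y,f\}\in\cT_a$, whence $\ker\G=T_a=\Tmi$. Finally, the functions $y$ that
occur in pairs with $\pi y=\pi f=0$ are exactly those in $\cN$.
\end{proof}

\begin{remark}
1) The map $\pi$ takes $\cN_{\pm i}$ onto $\ker(\Tma\mp i)$ with kernel $\cN$.
Hence the deficiency indices of $\Tmi$ are $N_\pm-\dim\cN$, as in \cite{LM}.

2) Formula \eqref{index} is \cite[Proposition 5.5]{Mog}; for definite systems
see \cite{BHSW}. In the language of Krein spaces, Proposition \ref{core}, 1)
says that $G$ is hypermaximal neutral. The property of $I\pm\cJ$ proved in
part 2) is a standard property of such subspaces \cite{AI}. Treating a
boundary relation as one self-adjoint object in a larger space is the idea of
the main transform in \cite{DHMS06}. For equal deficiency indices, an abstract
formula for the dimension of the boundary space is given in
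\cite[Section 3]{DHMS09}. The rank argument in Lemma \ref{form} is the
classical determinant (Pl\"ucker) identity for Lagrange brackets.
\end{remark}

\subsection{Definite systems and separated conditions}
A relation is dissipative if $\im(f,y)\ge0$ for all its elements $\{y,f\}$,
and accumulative if $\im(f,y)\le0$. Recall that it is self-adjoint if and only
if it is both maximal dissipative and maximal accumulative.

Assume now that $\cN=\{0\}$. Then an element of $\Tma$ determines its
representative $y\in\cD$, so $\gamma$ may be regarded as a map on $\Tma$.

\begin{corollary}\label{bc}
For a definite system, $\gamma$ maps $\Tma$ onto $\bK$ with kernel $\Tmi$. In
particular, the relation $\G$ of Theorem \ref{main} is a boundary triplet.

Let $C:\bK\to\cK$ be a surjective linear map onto a Hilbert space $\cK$. The
restriction $A_C$ of $\Tma$ given by $C\gamma y=0$ is maximal dissipative if
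and only if $C\Sigma C^*\le0$ and $C$ maps $\bK_-$ bijectively onto $\cK$. It
is maximal accumulative if and only if $C\Sigma C^*\ge0$ and $C$ maps $\bK_+$
bijectively onto $\cK$.
\end{corollary}

\begin{proof}
The kernel of $\gamma$ is $T_a=\Tmi$. If $k\perp\Sigma\ran\gamma$, then
$\{0,0,k\}\in G$ by Proposition \ref{core}, so $k\in\gamma\cN=\{0\}$. Hence
$\gamma$ is surjective.

On a dissipative extension of $\Tmi$ the Hermitian form $-i((f,u)-(y,g))$ is
nonnegative, and it vanishes on $\Tmi$. By the Cauchy--Schwarz inequality,
such an extension lies in $\Tmi^*=\Tma$. On $\Tma$ we have
$2\im(f,y)_\D=(\Sigma\gamma y,\gamma y)$. So $A_C$ is maximal dissipative if
and only if $\ker C$ is maximal among the subspaces on which
$(\Sigma k,k)\ge0$.

These subspaces are the graphs of contractions from subspaces of $\bK_+$ into
$\bK_-$. The maximal ones are those for which the contraction is defined on
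all of $\bK_+$. Let $C_\pm$ be the restriction of $C$ to $\bK_\pm$. Then
$\ker C$ is a graph over $\bK_+$ if and only if $\bK=\ker C\dotplus\bK_-$,
that is, $C_-$ is bijective. In that case it is the graph of
$K=-C_-^{-1}C_+$, and $KK^*\le I$ is equivalent to
$C\Sigma C^*=C_+C_+^*-C_-C_-^*\le0$. The accumulative case is the same with
the signs reversed.
\end{proof}

As in \cite[Theorem 5.12]{Mog}, let $N_+=N_-$ and $\nu_-\ge\nu_+$. By
\eqref{index} we have $\delta=\delta_b=1$ and may take $\hat\cH_b=\hat H$.
\emph{Separated} boundary conditions are those of the form
\begin{equation}\label{sepbc}
C_ay(a)=0,\qquad C_b\G_by=0,
\end{equation}
with surjective $C_a:\bH\to\cK_a$ and $C_b:\bH_b\to\cK_b$. For $e\in\{a,b\}$
write $C_e=(N_{0e}\ \ \hat N_e\ \ N_{1e})$ in block form and put
\[
S_e=\im(N_{1e}N_{0e}^*)+\tfrac12\hat N_e\hat N_e^*,\qquad
X_e=(N_{0e}-iN_{1e}\ \ \hat N_e),\qquad Y_e=N_{0e}+iN_{1e}.
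\]
The operator $X_e$ differs from $\widetilde N_e$ of \cite{Mog} only by nonzero
scalar factors in the blocks and by their order.

\begin{theorem}\label{sep}
Let the system be definite, with $a$ regular, $N_+=N_-$ and $\nu_-\ge\nu_+$.
Then:

{\rm1)} the conditions \eqref{sepbc} are maximal dissipative if and only if
$S_a\ge0$, $S_b\le0$ and $X_a$, $Y_b$ are invertible; in this case
$\dim\cK_a=\nu_-$ and $\dim\cK_b=\nu_{b-}$;

{\rm2)} they are maximal accumulative if and only if $S_a\le0$, $S_b\ge0$ and
$Y_a$, $X_b$ are invertible; in this case $\dim\cK_a=\nu_+$ and
$\dim\cK_b=\nu_{b+}$;

{\rm3)} self-adjoint separated conditions exist if and only if the system is
Hamiltonian, that is, $\nu_+=\nu_-$. They are then exactly the conditions
\eqref{sepbc} in which, for both endpoints $e$, $\im(N_{1e}N_{0e}^*)=0$ and
$N_{0e}\pm iN_{1e}$ are invertible.
\end{theorem}

\begin{proof}
Apply Corollary \ref{bc} to $C=C_a\oplus C_b$. By \eqref{J},
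$C_aJC_a^*=2iS_a$ and $C_bJ_bC_b^*=2iS_b$, so that
$C\Sigma C^*=(-2S_a)\oplus2S_b$. Further,
\[
\bK_\pm=\ker(J\pm i)\oplus\ker(J_b\mp i).
\]
For both $J$ and $J_b$, the eigenspace for $i$ consists of the vectors
$\{x,\hat x,-ix\}$, on which $C_e$ acts as $X_e$. The eigenspace for $-i$
consists of the vectors $\{x,0,ix\}$, on which $C_e$ acts as $Y_e$. This
proves 1) and 2).

A self-adjoint condition satisfies both, so $\nu_-=\dim\cK_a=\nu_+$.
Conversely, if $\nu_+=\nu_-$, then $\hat H=\{0\}$, and 1) and 2) together give
the description in 3). It is satisfied by $N_{0e}=I$, $N_{1e}=0$.
\end{proof}

\begin{remark}
The description of maximal dissipative extensions by contractions in the
boundary space is classical \cite{GG}. The first assertion of Corollary
\ref{bc} corresponds to \cite[Theorem 5.8]{Mog}, and for $N_+=N_-$ the second
corresponds to \cite[Corollary 5.10]{Mog}.
\end{remark}

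\end{document}
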